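# Incremental $(k,z)$-Clustering on Graphs in Almost-Linear Total Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $(k,z)$-clustering problem on a weighted undirected graph asks for $k$ vertices that minimize the sum, over all vertices, of the $z$-th power of the distance to the nearest chosen vertex. The cases $z=1$ and $z=2$ are $k$-median and $k$-means. For graphs that grow by edge insertions, Cruciani, Forster, and Skarlatos [2026] maintain an $O(\lambda^{6z})$-approximation against an oblivious adversary in amortized time $\tilde O(k\,n^{o(1)}+k^{1+1/\lambda})$.

We maintain a $\big(\frac{3^z+1}{2}+\varepsilon\big)$-approximation in amortized time $\tilde O(n^{o(1)})$, for every $k$ and against an adaptive adversary. The ratio is $2+\varepsilon$ for $k$-median and $5+\varepsilon$ for $k$-means. The algorithm is a reduction, with polylogarithmic overhead, to incremental approximate single-source shortest paths.

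## 1 Introduction

Center-based clustering summarizes a metric space by $k$ of its points. In $(k,z)$-clustering every point pays the $z$-th power of its distance to the nearest center, and the total payment is to be minimized.

In polynomial time, the ratio $2+\varepsilon$ for $k$-median was reached in [CGL+25], and the ratio $(3^z+1)/2+\varepsilon$ for general $z$ in [BGH+26a]. Later work went below $2$ for $k$-median [BCF+26, BGH+26b] and reached $4.9+\varepsilon$ for $k$-means [ACC+26]. A recent preprint [OAI26] claims $1+2/e+\varepsilon$ for $k$-median, matching the hardness bound for prescribed candidate centers [JMS02].

**Graph setting.** When the metric is given by a graph with $n$ vertices and $m$ edges, distances have to be computed. Constant ratios in $\tilde O(m)$ time are due to Thorup [Tho05] for $k$-median and to Forster, Nazari, Rao, and Skarlatos [FNRS26] for general $z$. The local search of Jiang, Jin, Lou, and Lu [JJLL25] takes $m^{1+o(1)}$ time, with ratios of about $6$ for $k$-median and $86.33$ for $k$-means.

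**Dynamic $k$-clustering on graphs.** Algorithms for dynamic point sets, such as [BCF25], assume a distance oracle and a fixed metric. Neither assumption holds under edge updates. This setting was studied for $k$-center in [CFG+24].

The closest work is that of Cruciani, Forster, and Skarlatos [CFS26]. For every constant $\lambda\ge1$, they maintain an $O(\lambda^{6z})$-approximate $(k,z)$-clustering under edge insertions in total time $\tilde O(km^{1+o(1)}+k^{1+1/\lambda}m)$, against an oblivious adversary. They also achieve time $m^{1+o(1)}$ if $\tilde O(k)$ centers are allowed. This leaves the following question.

> *Can a good solution with at most $k$ centers be maintained under edge insertions in almost-linear total time, whatever the value of $k$?*

### 1.1 Our Contributions

The answer is yes, with a small explicit ratio and against a stronger adversary. Throughout, let $\alpha=(3^z+1)/2$.

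**Theorem 1.1.** *Fix constants $z\ge1$ and $\varepsilon>0$. There is a randomized algorithm that, given $k\ge1$ and an undirected graph with integer weights in $[1,W]$ subject to edge insertions, maintains a set $S$ of at most $k$ centers, an assignment $a:V\to S$, and a number $\Lambda$. With high probability against an adaptive adversary,*
$$\mathrm{OPT}\le\sum_{v\in V}d(v,a(v))^z\le\Lambda\le(\alpha+\varepsilon)\,\mathrm{OPT}$$
*whenever $\mathrm{OPT}$ is finite. The total time is $\tilde O((m+n)\,n^{o(1)})$, where $m$ is the final number of edges. The set $S$ changes only $O(\log nW)$ times.*

More precisely, the time is $\tilde O((m+n)\tau)$, where $\tau$ is the amortized time of deterministic incremental approximate single-source shortest paths (SSSP). This is the only source of the factor $n^{o(1)}$.

**What is not achieved.** The ratio is larger than the best polynomial-time ratios, and we do not claim that it is optimal. We do not obtain a deterministic algorithm. The hidden constants grow quickly as $\varepsilon\to0$.

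### 1.2 Structure of the Paper

Section 2 outlines the argument and Section 3 fixes notation. Section 4 contains two static procedures. Section 5 gives an incremental algorithm that may open a few extra centers. Section 6 removes the extra centers and proves Theorem 1.1.

## 2 Technical Overview

**Phases.** Insertions never increase the cost of a solution. We therefore keep a solution $S$ of cost $\Lambda$ until we find one that is cheaper by a constant factor. There are $O(\log nW)$ such phases. The output is frozen within a phase, so an adaptive adversary learns nothing about the random choices of that phase. The task is to find a better solution no later than the moment when $\mathrm{OPT}$ falls noticeably below $\Lambda/\alpha$.

### 2.1 Incremental Bicriteria Approximation

Suppose that $p$ centers are to be placed and that a small constant fraction more is allowed. As in coreset constructions [Che09], the objective can be estimated from $\tilde O(p)$ random balls. A ball incident to more than $\tilde O(m/p)$ edges is hit by a few random extra centers, so we stop exploring it. This idea is familiar from [TZ05, BEM17]. The explored balls then have total size $\tilde O(m)$, independently of $p$.

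On this explicit instance we build a fractional solution by a greedy rule that only adds mass, and that waits when no good move exists. It is a simple relative of the multiplicative-weights algorithms of [BKS23]. The fractional solution is rounded once, using the iterative rounding of Byrka, Guo, Hu, Li, Wan, and Wang [BGH+26a].

### 2.2 Removing the Extra Centers

Let $h$ be, roughly, the number of centers that can be removed from $S$ at total cost $O(\Lambda)$. Then all but $O(h)$ clusters of $S$ have a private optimal center, and a random point from the core of the cluster replaces that center at a loss of $2^z\le\alpha$. Dichotomies of this kind appear in [ABS10, FLNS21, BCF25, CGL+25].

If $h$ is bounded by a constant, the remaining changes can be guessed by $D^z$-sampling [AV07] and color coding [AYZ95]. The algorithm for stable instances in [CGL+25] also starts from such a sample.

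If $h$ is large, we fix all but $O(h)$ centers and run the bicriteria algorithm for the rest. The difficulty is that the optimum may abandon some fixed centers, and we cannot tell which. We keep them all and pay for them afterwards, by discarding centers from a large pool of cheapest ones. Each discarded center costs at most $2^z$ times what the optimum pays for an abandoned cluster. Discarding happens after rounding, so the losses $2^z$ and $\alpha$ apply to different vertices and do not multiply.

## 3 Preliminaries

We write $d$ for distances in the current graph $G=(V,E,w)$, with $d(v,\emptyset)=\infty$. Vertices are also called *clients*. Let $\operatorname{cost}(X)=\sum_v d(v,X)^z$ and $\mathrm{OPT}=\min_{|X|\le k}\operatorname{cost}(X)$. The notation $\tilde O$ hides polylogarithmic factors in $nW$, and powers $x^z$ take unit time.

An *adaptive* adversary sees all previous outputs, but not the random bits. Until Section 6.4 we assume that the insertion sequence is fixed, that $G$ is connected, that $k<n$, and that a bound $m$ on the number of edges is known, with $n\le m\le\operatorname{poly}(n)$.

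Assume $\varepsilon<1/2$, and let $\delta>0$ be a sufficiently small constant depending on $\varepsilon$ and $z$. In bounds on costs, $O(\cdot)$ hides only a dependence on $z$, while $O_\delta(\cdot)$ may also depend on $\delta$. Running times and "constant probability" may depend on both. Convexity gives $2^z\le\alpha$ and, for $x,y\ge0$,
$$(x+y)^z\le2^{z-1}(x^z+y^z),\qquad (x+y)^z\le(1+O(\delta))x^z+O(\delta^{1-z})y^z.\tag{1}$$
In particular, if $\sum_v x_v^z=O(\Lambda)$ and $\sum_v y_v^z=O(\delta^z)\Lambda$, then $\sum_v(x_v+y_v)^z\le\sum_vx_v^z+O(\delta)\Lambda$.

**Lemma 3.1** ([Liu25, Theorem 1], for constant $\delta$). *In a directed graph undergoing $m'$ edge insertions with integer lengths in $[1,W]$, estimates $d(s,v)\le\hat d(s,v)\le(1+\delta)d(s,v)$ from a fixed source $s$ can be maintained explicitly and deterministically in total time $(m')^{1+o(1)}\log W$.*

Choose $\tau=\tilde O(n^{o(1)})$ so that every instance with $m'\le m$ edges takes time $O(m'\tau)$. A fixed set of sources is handled by contracting it. Taking running minima makes the estimates non-increasing.

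**Lemma 3.2.** *Let $P\subseteq V$ be fixed, with $|P|\ge2$.*

(a) *A nearest neighbor in $P\setminus\{x\}$ of every $x\in P$, with its distance, can be computed in time $\tilde O(m)$. These distances can be maintained within a factor $1+\delta$ in total time $\tilde O(m\tau)$.*

(b) *Given these neighbors and $Q\subseteq P$, we can find in linear time a set $D\subseteq Q$ with $|D|\ge|Q|/3$ that contains the neighbor of none of its members.*

*Proof.* (a) Number the vertices of $P$. Each bit position splits $P$ into two source sets. The distance $d(x,P\setminus\{x\})$ is the least distance from $x$ to one of these $O(\log n)$ sets that does not contain $x$.

(b) Every subgraph of the nearest-neighbor graph has at most as many edges as vertices. Hence the graph can be greedily 3-colored. Take the largest color class within $Q$. ∎

## 4 Static Rounding and Trimming

A *token* is a copy of a vertex and represents a $1/N$ fraction of a center. For a multiset $Y$ of tokens, a client $v$, and a radius $\beta\ge0$, define
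$$\Phi_v(Y,\beta)=\frac1N\min_{U\subseteq Y,\ |U|\le N}\Big(\alpha\sum_{i\in U}d(v,i)^z+(N-|U|)\beta^z\Big).$$
This quantity is non-decreasing in $\beta$ and at most $\beta^z$. If $\nu_Y(v,\xi)$ counts the tokens $i$ with $\alpha\,d(v,i)^z\le\xi$, then
$$\Phi_v(Y,\beta)=\int_0^{\beta^z}\big(1-\nu_Y(v,\xi)/N\big)_+\,d\xi.\tag{2}$$

**Theorem 4.1.** *For all constants $N\in\mathbb N$ and $\gamma\in(0,1)$ there is a constant $M_0$ with the following property. Given a multiset $Y$ of $M\ge M_0$ tokens, we can compute in time $\tilde O(m+M)$ a random set $X$ such that:*

(i) $\Pr[\,|X|>(1/N+\gamma)M\,]\le\gamma$;

(ii) $\mathbb E[\min(\beta,d(v,X))^z]\le\Phi_v(Y,\beta)+\gamma\beta^z$ *for all $v$ and $\beta\ge 0$.*

The rounding rule and the potential argument are from [BGH+26a]; see also [BGH+26b]. Opening troublesome vertices outright to control $|X|$ also appears in [BGH+26a, OAI26]. We give a full proof because we need near-linear time and the radius $\beta$.

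### 4.1 The Rounding Algorithm

Choose a constant $\eta\le\gamma/(8N)$ so small that $T=\lceil\ln(8/\gamma)/(\eta N)\rceil$ satisfies $4N^4\eta^2T\le\gamma$. Let $K=\lceil8NT/\gamma\rceil$. To *open* a token is to add its vertex to $X$. All coins below are independent and show heads with probability $\eta$.

Perform the following round $T$ times, stopping early if fewer than $N$ tokens remain.

1. For each remaining token $i$, find a set $\Gamma(i)$ of $N$ remaining tokens nearest to $i$.
2. Call a token *popular* if it lies in more than $K$ of these sets. Open all popular tokens.
3. Toss one coin for each unpopular token $i'$. On heads, open $i'$ and remove every $i$ with $i'\in\Gamma(i)$.
4. Toss one coin for each pair $(i',i)$ with $i'\in\Gamma(i)$ popular. On heads, remove $i$.

Finally, open all remaining tokens. Step 1 is Dijkstra's algorithm with $N$ labels per vertex, so the time bound holds.

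### 4.2 Analysis of the Rounding Algorithm

**Number of centers.** A token survives a round with probability $\pi=(1-\eta)^N$. It shares a coin with at most $NK$ other tokens. Hence, given the past, the number of survivors has variance at most $(NK+1)M$. The number of heads in Step 3 has variance at most $M$.

For large $M$, Chebyshev's inequality shows that with probability at least $1-\gamma$ neither number exceeds its conditional mean by more than $M^{2/3}$ in any round. In that case at most $\pi^tM+tM^{2/3}$ tokens remain after $t$ rounds. Up to $O(T^2M^{2/3}+N)$ tokens in total:

- Step 3 opens at most $\frac{\eta M}{1-\pi}\le\frac{M}{N(1-\eta N)}\le\frac MN+\frac{\gamma M}4$ tokens;
- Step 2 opens at most $TNM/K\le\gamma M/8$ tokens;
- the final step opens at most $\pi^TM\le\gamma M/8$ tokens.

This proves (i).

**Cost of a client.** Fix $v$ and $\beta$, and write $d_i=d(v,i)$. We track the potential $\Phi_v(Y',\hat\beta)$, where $Y'$ is the multiset of remaining tokens and $\hat\beta=\min(\beta,d(v,X))$ for the current $X$. It starts at $\Phi_v(Y,\beta)$. Once all remaining tokens are open, it is at least $\hat\beta^z$. Opening a token never increases it. It therefore suffices to show that Steps 3 and 4 increase its expectation by at most $4N^4\eta^2\beta^z$ per round.

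Let $\varphi$ be the potential after Step 2. Let $U$ attain the minimum, chosen so that $\alpha d_i^z<\hat\beta^z$ for all $i\in U$. Then no token of $U$ is open, so none is popular. Put $u=|U|$ and $\Sigma=\sum_{i\in U}d_i^z$, so that $N\varphi=\alpha\Sigma+(N-u)\hat\beta^z$.

Call a coin *relevant* if it can open or remove a token of $U$. There are at most $2N^2$ relevant coins. If none shows heads, the potential does not increase. Two or more show heads with probability at most $4N^4\eta^2$, and the potential is then at most $\beta^z$. Every relevant coin has the same probability of being the only one to show heads. So it is enough to bound the change for each such event and show that the bounds have a non-positive sum.

For the coin of a token $i\in U$, the new potential is at most $d_i^z$. These coins contribute at most
$$\Sigma-u\varphi=\Sigma-\tfrac uN\big(\alpha\Sigma+(N-u)\hat\beta^z\big).\tag{3}$$

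Any other relevant coin belongs to a token $i'\notin U$ that is open afterwards. Using the survivors of $U$ in the definition of $\Phi_v$, these coins contribute at most
$$\frac1N\sum_{i\in U}\ \sum_{i'\in\Gamma(i)\setminus U}\big(\min(\hat\beta,d_{i'})^z-\alpha d_i^z\big).\tag{4}$$
For fixed $i$, the inner sum has $N-u+|U\setminus\Gamma(i)|$ terms. Bound $N-u$ of them by $\hat\beta^z-\alpha d_i^z$. Match each of the others with a distinct $j\in U\setminus\Gamma(i)$. Since $d(i,i')\le d(i,j)$, we have $d_{i'}\le2d_i+d_j$. By convexity, the term is at most
$$(2\cdot3^{z-1}-\alpha)\,d_i^z+3^{z-1}d_j^z.$$
Both coefficients are non-negative, and their sum is $3^z-\alpha=\alpha-1$. Summing over all $i,j\in U$ bounds (4) by
$$\tfrac1N\big(u(N-u)\hat\beta^z-(N-u)\alpha\Sigma+u(\alpha-1)\Sigma\big).$$
Adding (3) gives $(\alpha-1)(u/N-1)\Sigma\le0$. This proves (ii) and Theorem 4.1. ∎

### 4.3 Trimming a Solution

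The next lemma is a form of the star-based bi-point rounding of Li and Svensson [LS16]. It is important that $d(v,X_0)$ appears with coefficient one.

**Lemma 4.2.** *Let $X,X_0$ be non-empty vertex sets, and let $j\ge1$ be an integer with $j+2\le H\le|X|-|X_0|$. In time $\tilde O(m)$ we can compute $X'$ with $|X'|\le|X|-j$ and*
$$\operatorname{cost}(X')\le\operatorname{cost}(X)+\frac{j+2}{H}\sum_v\big(2d(v,X)+d(v,X_0)\big)^z.$$

*Proof.* Attach every vertex of $X$, as a leaf, to its nearest vertex of $X_0$. This forms stars. In each non-empty star set one leaf aside as a *spare*. Arrange the other leaves, of which there are at least $H$, in a cyclic order with each star contiguous.

Take a window of $j+2$ consecutive leaves. For every star that meets the window, open its root and close its leaves in the window. Also close its spare if all its other leaves lie in the window. At most two stars meet the window only partly, so the number of centers drops by at least $j$.

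If the nearest center $x\in X$ of a client $v$ is closed, then the root of $x$ is open. Its distance from $v$ is at most $d(v,x)+d(x,X_0)\le2d(v,X)+d(v,X_0)$. Charge the $z$-th power of this bound to $x$, or to the first other leaf of the star if $x$ is a spare. The cost increases by at most the charge of the window. The lightest window carries at most a $(j+2)/H$ fraction of all charges. ∎

## 5 Incremental Bicriteria Approximation with Fixed Centers

**Theorem 5.1.** *For every constant $C\ge1$ there is a constant $\sigma_0$ with the following property. Suppose we are given:*

- *a set $I_0\subseteq V$, a number $\Lambda>0$, and a target $\theta\in[0,\Lambda]$;*
- *radii $\beta_v\ge0$ such that $\mathcal B=\sum_v\beta_v^z$ lies in $[\Lambda,C\Lambda]$;*
- *integers $\sigma$ and $p$ with $\sigma_0\le\sigma\le n$ and $\sigma\le p\le C\sigma$.*

*There is an incremental algorithm with total time $\tilde O(m\tau)$ that outputs at most one set $X$. Suppose that at some time $t^*$ a set $O'$ with $|O'|\le p$ satisfies*
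$$\sum_v\min\{d(v,I_0)^z,\ \alpha\,d(v,O')^z\}\le\theta.\tag{5}$$
*Then with constant probability the algorithm outputs $X$ no later than $t^*$, and at the time of output*
$$|X|\le p+\sigma,\qquad\sum_v\min\big(\beta_v,d(v,I_0\cup X)\big)^z\le\theta+O(\delta)\Lambda.$$
*The constant in $O(\delta)$ does not depend on $C$.*

### 5.1 Placing the Tokens

Consider $q$ *tests*. Each test $e$ has a growing set $B_e\subseteq V$. A test is *active* until it is retired, which may happen at any time.

**Lemma 5.2.** *Given integers $p,L\ge1$ and a number $q_0\ge0$, let $N=L^2$. A deterministic algorithm places $Np$ tokens $Y$ over time so that:*

(a) *it finishes no later than the first time at which some set of at most $p$ vertices meets $B_e$ for all but at most $q_0$ active tests;*

(b) *when it finishes, $\sum_{e\text{ active}}(1-|Y\cap B_e|/N)_+\le q_0+2q/L$, counting tokens with multiplicity.*

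*For constant $L$, the total time is $\tilde O(n+p+q+\sum_e|B_e|)$.*

*Proof.* Let $n_e$ count the tokens that were in $B_e$ when they were placed. For integers $x$, put $\Delta(x)=\min(1,x_+/L)$ and $\psi(x)=\sum_{i=1}^{x}\Delta(i)$, with $\psi(x)=0$ for $x\le0$. Then $\psi(x)\ge x_+-L$.

The algorithm has stages $t=1,\dots,N$, each placing $p$ tokens. In stage $t$ it maintains the following sums over active tests:
$$g(u)=\sum_{e:\,u\in B_e}\Delta(t-n_e),\qquad\bar\Delta=\sum_e\Delta(t-n_e).$$
It places a token on a vertex $u$ whenever $g(u)\ge(\bar\Delta-q_0)/p$. If there is no such vertex, it waits for the next update.

A set as in (a) has total $g$-value at least $\bar\Delta-q_0$, because $\Delta\le1$. While such a set exists the algorithm never waits, which proves (a).

For (b), consider $\Psi=\sum_{e\text{ active}}\psi(t-n_e)$. Retirements do not increase $\Psi$, and placing a token on $u$ lowers it by $g(u)$. Within a stage $\bar\Delta$ does not increase. Let $\bar\Delta_t$ be its value at the end of stage $t$. Then stage $t$ lowers $\Psi$ by at least $\bar\Delta_t-q_0$. Passing from $t$ to $t+1$ raises $\Psi$ by at most $\bar\Delta_t+q/L$. Starting from $\Psi=\bar\Delta_0=0$ at $t=0$, we end with $\Psi\le N(q_0+q/L)$. Hence $\sum_{e\text{ active}}(N-n_e)_+\le N(q_0+q/L)+qL$, and (b) follows.

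For the running time, keep the values $g(u)$ in a heap, and store at each vertex the tests containing it. A test is dropped from these lists once it retires or $n_e=N$. Its contribution changes $O(N)$ times, and each change requires one scan of $B_e$. ∎

### 5.2 The Bicriteria Algorithm

Set $L=\lceil C/\delta\rceil$, $N=L^2$, and $\gamma=\delta/(4CN)$. Let $\sigma_0=\max(4,M_0)$, with $M_0$ from Theorem 4.1. For a large constant $C'$, put
$$q=\lceil C'\sigma\log m\rceil,\qquad\kappa=\lceil C'(m/\sigma)\log m\rceil,\qquad q_0=\frac q{\mathcal B}\big((1+\delta)^z\theta+\delta\Lambda\big).$$

**State of the algorithm.** Draw $q$ independent tests $e=(v,\xi)$. The client $v$ has probability $\beta_v^z/\mathcal B$, and $\xi$ is uniform in $[0,\beta_v^z)$. One SSSP instance maintains $\hat d(\cdot,I_0)$.

Each test also has its own SSSP instance with source $v$. Initially $B_e=\{v\}$. The instance receives, one at a time, the edges incident to $B_e$. A vertex $u$ joins $B_e$ when its estimate in this instance satisfies $\alpha\hat d(v,u)^z\le\xi$. The test retires when $\hat d(v,I_0)^z\le\xi$, or when its instance has received $\kappa$ edges. In the second case we say that it *overflows*.

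**Edge insertions.** A new edge is passed to the instance for $I_0$ and to the active tests whose sets contain one of its endpoints. After all sets have been updated, we continue the algorithm of Lemma 5.2.

When that algorithm finishes with $Y$, we draw a set $Z$ of $\lfloor\sigma/2\rfloor$ independent random endpoints of uniformly random edges. We round $Y$ by Theorem 4.1 and output the union of the result with $Z$.

### 5.3 Analysis of the Bicriteria Algorithm

**Update time.** Every test receives at most $\kappa$ edges and has $|B_e|\le\kappa+1$. Since $q\kappa=\tilde O(m)$, the total time is $\tilde O(m\tau)$.

**The sets $B_e$.** Estimates are never too small, so every $u\in B_e$ satisfies $\alpha d(v,u)^z\le\xi$. Conversely, if $e$ is active, then $B_e$ contains every $u$ with $\alpha(1+\delta)^zd(v,u)^z\le\xi$. This follows by induction along a shortest path from $v$ to $u$: once all earlier vertices of the path are in $B_e$, the instance contains the whole path.

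**Two sampling events.** For tokens $Y$ and a set $Z$, define the *score* of a test $(v,\xi)$ as
$$\mathbf 1[d(v,I_0\cup Z)^z>\xi]\cdot\big(1-\nu_Y(v,\xi)/N\big)_+.$$
Let $\beta'_v=\min(\beta_v,d(v,I_0\cup Z))$. By (2), the expected score is $\sum_v\Phi_v(Y,\beta_v')/\mathcal B$. For large $C'$, the following two events both hold with probability at least $1/2$.

1. At time $t^*$, at most $q_0$ tests have $\xi<(1+\delta)^z\min\{d(v,I_0)^z,\alpha d(v,O')^z\}$.
2. At every time, for all $Y$ with $|Y|=Np$ and all $Z$ with $|Z|\le\sigma$, the expected score exceeds the average score of the tests by at most $\delta\Lambda/\mathcal B$.

Both follow from Hoeffding's inequality with deviation $\delta\Lambda/\mathcal B\ge\delta/C$. For the first, (5) shows that each test has the stated property with probability at most $(1+\delta)^z\theta/\mathcal B$. For the second, take a union bound over at most $(m+1)(n+1)^{Np+\sigma}$ cases.

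**Finishing the proof of Theorem 5.1.** Assume both events. At time $t^*$, every active test with $B_e\cap O'=\emptyset$ is counted by the first event. By Lemma 5.2(a), all tokens are placed by time $t^*$.

An overflowed set $B_e$ is incident to at least $\kappa$ edges. So $Z$ misses it with probability at most $\exp(-\kappa\sigma/8m)$. With probability at least $1/2$, the set $Z$ meets all overflowed sets, and then every retired test has score zero. An active test has score at most $(1-|Y\cap B_e|/N)_+$. Lemma 5.2(b) and the second event give
$$\sum_v\Phi_v(Y,\beta'_v)\le\frac{\mathcal B}q\Big(q_0+\frac{2q}L\Big)+\delta\Lambda\le\theta+O(\delta)\Lambda.$$

Apply Theorem 4.1(ii) with the radii $\beta_v'$. Since $\gamma\mathcal B\le\delta\Lambda$, the expected truncated cost of the output is at most $\theta+O(\delta)\Lambda$. By Markov's inequality, it is at most $1+\delta$ times this bound with probability at least $\delta/2$. The rounding opens more than $p+\gamma Np$ centers with probability at most $\gamma\le\delta/4$, and $\gamma Np\le\sigma/2$. So both conclusions hold with conditional probability at least $\delta/4$. ∎

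## 6 From Bicriteria Approximation to Exactly $k$ Centers

A *phase* starts with a set $S$ of exactly $k$ centers. Let $\Lambda$ be its cost at that moment.

**Theorem 6.1.** *There is a randomized incremental procedure, called a trial, that takes total time $\tilde O(m\tau)$ and proposes $\tilde O(1)$ sets. Suppose that $\alpha\,\mathrm{OPT}\le(1-\varepsilon)\Lambda$ at time $t^*$. Then with constant probability the trial proposes, no later than $t^*$, a set of at most $k$ vertices whose cost at the time of proposal is at most $(1-\varepsilon/4)\Lambda$.*

**State of a phase.** At the start, assign each client $v$ to a nearest center $a(v)$, at distance $s_v$. The values $s_v$ and the clusters $C_c=a^{-1}(c)$ stay fixed during the phase.

The *core* of $C_c$ consists of its $\lceil(1-\delta)|C_c|\rceil$ members with smallest $s_v$. Let $r_c$ be the largest $s_v$ in the core, and put $R_v=s_v+r_{a(v)}$. More than $\delta|C_c|$ members have $s_v\ge r_c$. Therefore
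$$\sum_c|C_c|r_c^z\le\Lambda/\delta,\qquad\mathcal R:=\sum_vR_v^z\le2^z\Lambda/\delta.\tag{6}$$

For a power of two $h$, define
$$\sigma=\lceil\delta h\rceil,\qquad b=\lceil6\delta^{-z-1}\rceil h,\qquad\mu=\lceil2^{z+1}\delta^{-z-1}\rceil b,\qquad h'=\lceil3/\delta\rceil\mu.$$
A trial runs one *search* for $h=h_0$, a large constant power of two fixed in Section 6.3. It also runs one search for each power of two $h$ with $h_0<h\le2k$. Each search makes two independent random choices.

- It picks a uniform member $u_c$ of every core and sets $I=\{u_c:c\in S\}$. Note that $d(v,u_{a(v)})\le R_v$ at all times.
- It forms a set $A$ by $\mu$ independent draws, each returning $v$ with probability $R_v^z/\mathcal R$.

**The right scale.** At time $t^*$, let $\rho_c=d(c,S\setminus\{c\})$, and call $|C_c|\rho_c^z$ the *price* of $c$. In the analysis, $h$ is the smallest power of two with $h\ge h_0$ such that fewer than $h$ centers have price at most $\Lambda/h$. This value does not depend on the random choices.

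We call the phase *stable* if $h=h_0$. Otherwise at least $h/2$ centers have price at most $2\Lambda/h$, and in particular $h\le2k$.

### 6.1 Replacing Optimal Centers by Sampled Vertices

All distances in this subsection are taken at time $t^*$. Fix any set $O$ with $|O|\le k$ and $\operatorname{cost}(O)\le\Lambda$. Let $o(v)$ be a nearest center of $v$ in $O$, at distance $o_v$.

Call $c\in S$ *near* if $\max(r_c,d(c,O))\le\delta\rho_c$. Call it *anchored* if, in addition, exactly one vertex $o_c\in O$ lies at distance less than $\rho_c/2$ from $c$. The vertex $o_c$ is its *anchor*. These open balls are pairwise disjoint, so the anchors are distinct.

**Lemma 6.2.** *At most $b$ centers of $S$ are not anchored, and at most $b$ vertices of $O$ are not anchors.*

*Proof.* We have $\sum_c|C_c|d(c,O)^z\le\sum_v(s_v+o_v)^z\le2^z\Lambda$. A center that is not near and has price above $\Lambda/h$ satisfies $|C_c|(r_c^z+d(c,O)^z)>\delta^z\Lambda/h$. By (6), the number of centers that are not near is at most
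$$h+h\delta^{-z}(1/\delta+2^z)\le b/2.$$
The ball of every near center contains a vertex of $O$. Since $|O|\le k$, at most $b/2$ of these balls contain two. Both claims follow. ∎

Define $\phi:O\to I\cup A$ by $\phi(o_c)=u_c$ for anchors. For any other $o\in O$, let $\phi(o)$ be a nearest vertex of $I\cup A$. A client $v\in C_c$ is *at home* if $c$ is anchored and $o(v)=o_c$.

**Lemma 6.3.** *Let $U$ be the set of clients at home in some fixed family of clusters. With probability at least $\delta/4$, both of the following hold.*

(a) $\sum_{v\in U}d(v,u_{a(v)})^z\le2^z\sum_{v\in U}o_v^z+O(\delta)\Lambda$.

(b) *There are $y_v\ge0$ with $\sum_vy_v^z=O(\delta^z)\Lambda$ such that every client not at home satisfies*
$$d(v,\phi(o(v)))\le\begin{cases}o_v+y_v&\text{if }o(v)\text{ is an anchor},\\2o_v+y_v&\text{otherwise}.\end{cases}$$

*Proof.* (a) Let $c$ be anchored, and let $U_c$ be its set of clients at home. A core member is within $2\delta\rho_c$ of $o_c$ and at distance at least $(1/2-\delta)\rho_c$ from the rest of $O$. So $U_c$ contains the core, and $d(v,u_c)\le o_v+o_{u_c}$ for $v\in U_c$. The core has at least $(1-\delta)|U_c|$ members, so (1) gives
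$$\mathbb E\sum_{v\in U_c}d(v,u_c)^z\le\frac{2^z}{1-\delta}\sum_{v\in U_c}o_v^z.$$
Sum over the family. By Markov's inequality, (a) holds with probability at least $\delta/2$. This event depends only on $I$.

(b) Suppose $o(v)=o_c$ and $v\notin C_c$. Then $\rho_c\le d(c,a(v))\le\delta\rho_c+o_v+s_v$. Hence $d(o_c,u_c)\le2\delta\rho_c\le4\delta(o_v+s_v)$, and we take this last quantity as $y_v$.

Now suppose that $o=o(v)$ is not an anchor. If $d(o,A)\le o_v$, take $y_v=0$. Otherwise call $v$ *exposed* and take $y_v=R_v$. This suffices because $d(o,I)\le o_v+R_v$.

Order the clients of $o$ by their distance from $o$. A client can be exposed only if neither it nor an earlier client was drawn. So the expected sum of $R_v^z$ over the exposed clients of $o$ is at most $\mathcal R\int_0^1(1-x)^\mu dx\le\mathcal R/\mu$. Over all non-anchors, the expectation is at most $b\mathcal R/\mu\le\delta^z\Lambda/2$. Thus (b) holds on an event of probability at least $1/2$ that depends only on $A$. ∎

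### 6.2 Stable Phases

**The search for $h=h_0$.** Choose a uniformly random subset $A'\subseteq A$. Put each center into a set $M$ independently with probability $\delta^2$. Let $Z=A'\cup\{u_c:c\notin M\}$. Give up if $Z$ is empty or $|M|<|A'|$. Otherwise maintain $\hat d(\cdot,Z)$.

For $D\subseteq M$ with $|D|=|A'|$, the set $Z\cup(M\setminus D)$ has at most $k$ vertices. Its cost is at most
$$\operatorname{val}(D)=\sum_{v:\,a(v)\in M\setminus D}s_v^z+\sum_{v:\,a(v)\notin M\setminus D}\hat d(v,Z)^z.$$
The best $D$ consists of the $|A'|$ centers $c\in M$ with smallest $\sum_{v\in C_c}(\hat d(v,Z)^z-s_v^z)$. We maintain it in a search tree. The first time its value is at most $(1-\varepsilon/4)\Lambda$, we propose the corresponding set and stop. The total time is $\tilde O(m\tau)$.

**Lemma 6.4.** *In a stable phase, this search proposes a set by time $t^*$ with constant probability.*

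*Proof.* Let $O$ be optimal at time $t^*$. Assume the conclusions of Lemma 6.3 for the family of all clusters. Extend $\phi(O)$ by vertices of $I$ to a set $X^*$ of size exactly $k$. By (1),
$$\operatorname{cost}(X^*)\le2^z\mathrm{OPT}+O(\delta)\Lambda\le(1-\varepsilon+O(\delta))\Lambda.$$
Let $D^*=\{c:u_c\notin X^*\}$. No center of $D^*$ is anchored, so $|X^*\setminus I|=|D^*|\le b$. For each $c\in D^*$, fix a vertex $x_c\in X^*$ nearest to $u_c$.

Condition on the events $A'=X^*\setminus I$, $D^*\subseteq M$, and $x_c\in Z$ for all $c\in D^*$. Their joint probability is at least $2^{-\mu}\delta^{2b}(1-\delta^2)^b$, which is a constant. Under this conditioning, each center outside $D^*$ lies in $M$ with probability at most $\delta^2$.

The term of a client $v$ in $\operatorname{val}(D^*)$ is at most $(1+\delta)^zd(v,X^*)^z$, unless $a(v)\in M\setminus D^*$ or the nearest vertex of $X^*$ is missing from $Z$. These exceptions have probability at most $2\delta^2$.

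In every case the term is at most $(1+\delta)^z(2R_v+d(v,X^*))^z$. For $a(v)\in M\setminus D^*$ use $s_v\le R_v$. For $a(v)\notin M$ use $u_{a(v)}\in Z$. For $a(v)\in D^*$ use $x_{a(v)}\in Z$.

By (6), the exceptional terms have expected sum $O(\delta^2)(\mathcal R+\Lambda)=O(\delta)\Lambda$. By Markov's inequality, with conditional probability at least $1/2$ we have $\operatorname{val}(D^*)\le(1-\varepsilon+O(\delta))\Lambda\le(1-\varepsilon/4)\Lambda$. ∎

### 6.3 Unstable Phases

**State of the search for $h>h_0$.** Call $c$ and its cluster *small* if $\sum_{v\in C_c}R_v^z\le\delta^z\Lambda/(2h')$, and *big* otherwise. By (6), there are $O_\delta(h)$ big centers. Let $P=I\cup A$ and
$$\ell_c=|C_c|\,d(u_c,P\setminus\{u_c\})^z.$$
By Lemma 3.2, we maintain estimates $\ell_c\le\hat\ell_c\le(1+\delta)^z\ell_c$.

The search is divided into *epochs*. Each epoch begins as follows.

1. Compute all $\ell_c$ exactly. The *pool* $Q$ consists of the $\min(k,h')$ centers with smallest $\ell_c$. Let $f$ be the largest $\ell_c$ in $Q$.
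2. Apply Lemma 3.2(b) to $\{u_c:c\in Q\}\subseteq P$. Let $D\subseteq Q$ be the selected centers, and put $X_0=P\setminus\{u_c:c\in D\}$.
3. Let $F$ consist of the pool and all big centers. Put $J=S\setminus F$ and $I_0=\{u_c:c\in J\}$.
4. Set $\beta_v=R_v$ if $a(v)\in J$. For $c\in F$, define $t_c$ by $|C_c|t_c^z=2^z\Lambda/\sigma$, and set $\beta_v=s_v+t_c$ for $v\in C_c$.
5. For each multiple $j$ of $\sigma$ with $0\le j\le b$, start the algorithm of Theorem 5.1 with fresh randomness and parameters
$$p_j=|F|+j-2\sigma,\qquad\theta_j=(1-\varepsilon/2)\Lambda-jf.$$
Skip $j$ if $\theta_j<0$. If $k\le h'$, use only $j=0$.

We have $3\sigma\le h/2\le|F|=O_\delta(h)$ and $\Lambda\le\sum_v\beta_v^z=O_\delta(\Lambda)$. So Theorem 5.1 applies with a constant $C$ that depends only on $\delta$ and $z$. We now fix $h_0$ so that $\delta h_0\ge\max(\sigma_0,1/\delta)$.

**Edge insertions.** A center outside $Q$ is *flagged* once $\hat\ell_c<f/(1+\delta)$. When more than $\sigma$ centers are flagged, we discard the current runs and flags and begin a new epoch.

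If run $j$ outputs $X$, put $X_1=I_0\cup X$. Form $X_2$ by adding every $c\in F$ with $d(c,X_1)>t_c$. If $k<|X_2|\le k+j$, apply Lemma 4.2 to $X_2$, $X_0$, and $j$. Propose the resulting set if it has at most $k$ vertices.

#### 6.3.1 Update Time

**Lemma 6.5.** *There are $O_\delta(\log nW)$ epochs. Hence the search takes time $\tilde O(m\tau)$ and proposes $\tilde O(1)$ sets.*

*Proof.* If $k\le h'$, there is one epoch. Otherwise $f$ is the $h'$-th smallest $\ell_c$. It never increases from one epoch to the next, and it lies in $[1,n(nW)^z]$.

Consider consecutive epochs whose values of $f$ lie in $[f_0/(1+\delta),f_0]$. A center flagged in one of them has $\ell_c\ge f_0/(1+\delta)$ at the start of that epoch, and $\ell_c<f_0/(1+\delta)$ from the flagging on. So it is flagged in only one of these epochs. After $\lceil h'/\sigma\rceil=O_\delta(1)$ of them, $f$ has left the interval. Each epoch has $O_\delta(1)$ runs. ∎

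#### 6.3.2 Approximation Ratio

**Lemma 6.6.** *If the output of run $j$ satisfies the conclusions of Theorem 5.1, then the search proposes a set of cost at most $(1-\varepsilon/4)\Lambda$.*

*Proof.* Let $x_v=\min(\beta_v,d(v,X_1))$. Then $\sum_vx_v^z\le\theta_j+O(\delta)\Lambda\le\Lambda$. Every client is within distance $\beta_v$ of $X_2$, so $\operatorname{cost}(X_2)\le\sum_vx_v^z$.

If $c$ is added to $X_1$, then $t_c\le x_v+s_v$ for all $v\in C_c$. Hence $\sum_{v\in C_c}(x_v^z+s_v^z)\ge2\Lambda/\sigma$. So at most $\sigma$ centers are added, and $|X_2|\le|J|+p_j+2\sigma=k+j$. If $|X_2|\le k$, we are done.

Otherwise $j\ge\sigma\ge1/\delta$, the pool has size $h'$, and $|D|\ge\mu/\delta$. Thus
$$|X_2|-|X_0|\ge|D|-\mu\ge(1-\delta)|D|=:H,\qquad j+2\le2b\le\delta^{z+2}|D|,$$
and Lemma 4.2 applies.

A client $v$ with $a(v)\notin D$ has $d(v,X_0)\le R_v$. A client with $a(v)=c\in D$ has $d(v,X_0)\le R_v+(f/|C_c|)^{1/z}$, because distances have not increased since the epoch began. By (1) and (6),
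$$\sum_v\big(2d(v,X_2)+d(v,X_0)\big)^z\le(1+O(\delta))|D|f+O(\delta^{-z})\Lambda.$$
So trimming costs at most $(1+O(\delta))(j+2)f+O(\delta)\Lambda$. Since $j\ge1/\delta$ and $jf\le\Lambda$, this is at most $jf+O(\delta)\Lambda$. The final cost is at most $\theta_j+jf+O(\delta)\Lambda\le(1-\varepsilon/4)\Lambda$. ∎

**Lemma 6.7.** *Suppose the phase is not stable, and consider the search at the right scale $h$. With probability at least $\delta/4$ over $I$ and $A$, the epoch in progress after time $t^*$ has been processed contains a run that satisfies hypothesis (5) at time $t^*$.*

*Proof.* All distances are taken at time $t^*$.

*A smaller comparison solution.* Take $h/2$ centers of price at most $2\Lambda/h$. Lemma 3.2(b), applied within $S$, selects at least $h/6$ of them. Removing these from $S$ leaves a set of cost at most $2^z\Lambda$. Apply Lemma 4.2 to an optimal solution of size exactly $k$ and this set, with $H=h/6$ and $4\sigma$ centers to be removed. We obtain a set $O$, independent of all random choices, with
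$$|O|\le k-4\sigma,\qquad\operatorname{cost}(O)\le\mathrm{OPT}+O(\delta)\Lambda\le\Lambda.$$
Assume the conclusions of Lemma 6.3 for $O$ and the family of small clusters.

*The set $O'$.* Process each $o\in O$ as follows.

- If $\phi(o)\in I_0$, omit $o$.
- If $o=o_c$ for a small pool center $c$, put $u_c$ into $O'$.
- Otherwise put $o$ into $O'$.

Call $c\in J$ *vacant* if $u_c\notin\phi(O)$. Vacant centers are small and not anchored, so there are at most $b$ of them. If their number is $j_1$, then
$$|O'|\le|O|-(|J|-j_1)\le|F|-4\sigma+j_1.$$
Let $j$ be the number of unflagged vacant centers, rounded down to a multiple of $\sigma$. At most $\sigma$ centers are flagged, so $j_1\le j+2\sigma$ and $|O'|\le p_j$. If $k\le h'$, then $J$ is empty and $j=0$.

*The cost of $O'$.* Let $\chi_v=\min\{d(v,I_0)^z,\alpha d(v,O')^z\}$. There are four kinds of clients.

1. If $v$ is at home in a cluster of $J$, then $\chi_v\le d(v,u_{a(v)})^z$.
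2. If $v$ is at home in a small pool cluster, then $\chi_v\le\alpha R_v^z$.
3. If $v$ lies in a vacant cluster, then $\chi_v\le R_v^z$.
4. Every other client has $\chi_v\le\alpha(o_v+y_v)^z$.

To see the fourth bound, note that it is immediate if $o(v)\in O'$. This covers the clients at home in big clusters. In the remaining cases it follows from Lemma 6.3(b) and $2^z\le\alpha$.

Clients of the second and third kind lie in at most $h'+b\le2h'$ small clusters. Their values $R_v^z$ therefore sum to at most $\delta^z\Lambda$.

Now let $c$ be vacant. No $v\in C_c$ is at home, and $\phi(o(v))\in P\setminus\{u_c\}$. Hence $d(u_c,P\setminus\{u_c\})\le R_v+2o_v+y_v$ for every $v\in C_c$, and
$$\ell_c\le\sum_{v\in C_c}(2o_v+y_v+R_v)^z.$$

Add these bounds, using Lemma 6.3(a) for the first kind and (1) for the error terms. Each $o_v^z$ is charged at most once, with coefficient at most $\alpha$. We obtain
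$$\sum_v\chi_v+\sum_{c\text{ vacant}}\ell_c\le\alpha\operatorname{cost}(O)+O(\delta)\Lambda\le(1-\varepsilon+O(\delta))\Lambda.$$
An unflagged vacant center has $\ell_c\ge f/(1+\delta)^{z+1}$, so $jf\le\sum_{c\text{ vacant}}\ell_c+O(\delta)\Lambda$. Therefore $\sum_v\chi_v\le\theta_j$. In particular $\theta_j\ge0$, so run $j$ exists and satisfies (5). ∎

**Proof of Theorem 6.1.** A trial consists of $O(\log n)$ searches, so the bounds on time and proposals follow from Section 6.2 and Lemma 6.5. Lemma 6.4 covers stable phases.

In an unstable phase, the epochs are determined by $I$, $A$, and the insertion sequence. The run supplied by Lemma 6.7 therefore has randomness independent of its input and of $O'$. It succeeds with constant probability by Theorem 5.1, and Lemma 6.6 completes the proof. ∎

### 6.4 Putting Everything Together

**Proof of Theorem 1.1.** The case $k\ge n$ is trivial. Otherwise start from any $k$ vertices. In each phase, output $S$, $a$, and $\Lambda$, and run $\Theta(\log nW)$ independent trials.

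Evaluate every proposed set with Dijkstra's algorithm. If it has at most $k$ vertices and cost at most $(1-\varepsilon/4)\Lambda$, pad it to size $k$ and immediately start a new phase with it. An insertion is complete only when no further phase change is triggered.

Costs lie in $[1,n(nW)^z]$, so $S$ changes $O(\log nW)$ times. If the bound $m$ is not known, start with the initial number of edges plus $n$. Whenever the bound is exceeded, double it and start a new phase with the same $S$. This adds $O(\log n)$ phases. The total time is $\tilde O((m+n)\tau)$.

For correctness, condition on the history before a phase and on the adversary's own randomness. The output is constant during the phase. So the insertions of the phase form a prefix of one fixed sequence, namely the sequence that the adversary would produce if the output never changed. This sequence is independent of the trials.

Let $t^*$ be its first time with $\alpha\,\mathrm{OPT}\le(1-\varepsilon)\Lambda$, if there is one. By Theorem 6.1, with high probability the phase ends by time $t^*$. A union bound over the phases shows that every reported output satisfies $\Lambda<\alpha\,\mathrm{OPT}/(1-\varepsilon)$. Distances do not increase, so $\sum_vd(v,a(v))^z\le\Lambda$ throughout a phase. Rescaling $\varepsilon$ gives the stated ratio.

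**Disconnected graphs.** At initialization, join one vertex to all others by auxiliary edges of weight $W^*=\lceil(\alpha+1)n^2W\rceil$. These edges can only lower the optimum. If the true optimum is finite, it is less than $n(nW)^z$, and so the reported value satisfies $\Lambda<(W^*)^z$. No client then uses an auxiliary edge to reach its assigned center. All guarantees therefore hold in the original graph. ∎
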